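\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title[A strict maximum principle for stationary sets]{A quantitative strict
maximum principle\\ for stationary nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
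We show that two nested sets which are stationary for the fractional perimeter,
and whose boundaries meet, are equal. Nothing is assumed about minimality,
stability or the size of the singular sets, and one of the two sets may be just a
barrier in the viscosity sense. This answers a question of Serena Dipierro, Ovidiu
Savin and Enrico Valdinoci, who treated minimizers. The corresponding statement for
the classical perimeter is false.

The result is also quantitative: the distance between the two boundaries controls a
weighted volume of the whole region between the sets, with a constant depending only
on the dimension and on the fractional parameter.
\end{abstract}

\maketitle

\section{Introduction}

Can two different minimal hypersurfaces touch without crossing? At a point where
both are smooth, Hopf's maximum principle says that they cannot. At a singular
point, the answer depends on what is meant by ``minimal''.

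For area minimizers, contact was ruled out by Leon Simon~\cite{Sim}. For stationary
hypersurfaces, it was ruled out by Bruce Solomon and Brian White~\cite{SW} when one
of the two is smooth, and by Tom Ilmanen~\cite{Ilm} and Neshan
Wickramasekera~\cite{Wic} under assumptions on the singular sets: by~\cite{Wic}, it
suffices that one of these has zero $(n-2)$-dimensional measure. Some assumption of
this kind is necessary, because the nested sets
\begin{equation}\label{cross}
\{|x_2|<|x_1|\}\qquad\text{and}\qquad\{|x_2|<2|x_1|\}
\end{equation}
are both stationary for the classical perimeter.

The purpose of this paper is to show that for the fractional perimeter no such
assumption is needed.
\medskip

We work in the framework of~\cite{CRS}. Let $n\ge2$ and $s\in(0,1)$, and set
\[
K(y):=|y|^{-n-s},\qquad K_x(y):=K(y-x),\qquad \tchi_E:=\chi_{E^c}-\chi_E .
\]
The $s$-perimeter of a measurable set $E\subseteq\R^n$ in an open set $\Omega$ is
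\[
\Per_s(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}K(x-y)\,dx\,dy .
\]
As in~\cite{MSW}, $E$ is \emph{stationary} in $\Omega$ if, for every smooth open set
$\Omega'\Subset\Omega$, we have $\Per_s(E,\Omega')<+\infty$ and
\[
\frac{d}{dt}\Big|_{t=0}\Per_s(\Phi_t(E),\Omega')=0
\]
whenever $\Phi_t$ is the flow of a vector field in $C^1_c(\Omega',\R^n)$. In the main
theorems, inclusions and identities between sets hold up to null sets. The sets in
these theorems, and all stationary sets, are normalized in the usual way, so that
$\partial E$ consists of the points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$.

We say that $E$ has an exterior ball at $x\in\partial E$ if there is an open ball
$D\subseteq E^c$ with $x\in\partial D$. In this case the nonlocal mean curvature
\begin{equation}\label{H}
H_E(x):=\lim_{\sigma\searrow0}\int_{\R^n\setminus B_\sigma(x)}\tchi_E\,K_x
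=-H_D(x)+2\int_{(E\cup D)^c}K_x
\end{equation}
exists in $(-\infty,+\infty]$. We write ``$H_E\le\kappa$ in $\Omega$'' if
$H_E(x)\le\kappa$ at every $x\in(\partial E)\cap\Omega$ at which $E$ has an exterior
ball. The set $E$ is a (viscosity) \emph{subsolution} in $\Omega$ if $H_E\le0$ in
$\Omega$, and a \emph{supersolution} if $E^c$ is a subsolution. These notions require
no regularity, and not even finite $s$-perimeter.
\medskip

Dipierro, Savin and Valdinoci proved in~\cite[Theorem~1.1]{DSV} that two nested
\emph{minimizers} of the $s$-perimeter with a common boundary point coincide. They
asked whether this remains true for stationary sets and, in particular, whether it
may hold with no hypothesis on the singular sets. Our first result gives a positive
answer, and needs only one of the two sets to be stationary.

\begin{theorem}\label{MAIN}
Let $\Omega\subseteq\R^n$ be open and $E_1\subseteq E_2\subseteq\R^n$. Assume that
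one of the following conditions holds in $\Omega$:
\begin{itemize}
\item[(i)] $E_1$ and $E_2$ are stationary;
\item[(ii)] $E_1$ is stationary and $E_2$ is a supersolution;
\item[(iii)] $E_1$ is a subsolution and $E_2$ is stationary.
\end{itemize}

If $(\partial E_1)\cap(\partial E_2)\cap\Omega\ne\varnothing$, then $E_1=E_2$.
\end{theorem}

The second result says how far apart the boundaries must be when the sets differ.

\begin{theorem}\label{QUANT}
Let $E_1\subseteq E_2\subseteq\R^n$ satisfy {\rm(i)}, {\rm(ii)} or {\rm(iii)} in $B_1$.

Then, for every $x\in(\partial E_1)\cap B_{1/2}$,
\begin{equation}\label{quant}
\dist(x,\partial E_2)\ge c\int_{E_2\setminus E_1}\frac{dy}{(1+|y|)^{n+s}},
\end{equation}
where $c>0$ depends only on $n$ and $s$.
\end{theorem}

We stress that $c$ does not depend on the energy of the two sets. Parallel halfspaces
at a small distance show that~\eqref{quant} is optimal, up to the value of $c$. To our
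knowledge, this estimate is new for minimizers as well.
\medskip

Since minimizers are stationary, Theorem~\ref{MAIN} contains~\cite[Theorem~1.1]{DSV}.
The proof in~\cite{DSV} uses that the singular set of a minimizer has dimension at
most $n-3$, see~\cite{SV}. This set then has zero capacity, and the Harnack
Inequality of Xavier Cabr\'e and Matteo Cozzi~\cite{CC} applies across it. For
stationary sets this argument is not available. For instance, the first set
in~\eqref{cross} is stationary for the $s$-perimeter too, and its singular set has
dimension $n-2$ and positive capacity.

The blow-up theory of stationary sets is due to Vincent Millot, Yannick Sire and
Kelei Wang~\cite{MSW}, and we rely on it. Very recently, Kelei Wang and Yuying
Wang~\cite{WW} proved that a stationary set is smooth near the points at which it has
a tangent halfspace. This excludes contact at such points, but leaves open the case
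of singular points, which is the main issue here. Among other recent contributions,
we mention the separation estimate for a specially constructed family of minimizers
in~\cite{DFV}, the halfspace theorem in~\cite{CT}, and the density estimates for
viscosity solutions in~\cite{KT}.

We do not know whether Theorem~\ref{MAIN} holds for a subsolution and a supersolution
when neither is stationary. Also, our proof uses the invariance of $K$ under
rotations and its homogeneity, and we do not treat other kernels.
\medskip

The paper is organized as follows. Section~\ref{S2} describes the argument and
Section~\ref{S3} collects the tools. In Section~\ref{S4} we compare the curvatures of
two sets at points of minimal weighted distance, and in Section~\ref{S5} we
deduce~\eqref{quant} for sets that do not touch. Sections~\ref{S6} and~\ref{S7} deal
with singular cones, and the proofs are completed in Section~\ref{S8}.
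Appendix~\ref{APP} shows that stationary sets are viscosity solutions.

\section{The strategy of the proof}\label{S2}

It is convenient to consider the two disjoint subsolutions $E:=E_1$ and $F:=E_2^c$,
and the gap $G$ between them. We measure the size of $G$ at the point $x$ and scale
$r$ by a scale invariant weighted volume $\tau(x,r)$, see~\eqref{tau}.

The first step is an a priori estimate: in a ball in which $E$ and $F$ do not touch,
their distance is at least $c\,r\,\tau(x,r)$. To prove it, we push $E$ towards $F$ by
a diffeomorphism which is a similarity to first order at the touching point. No
smoothness of the sets is needed. The use of the distance between the two surfaces as
a supersolution goes back to~\cite{Ilm}. Bounding an integral by touching with a bump
function is a standard device for nonlocal equations, see~\cite{Sil}
and~\cite[Section~7]{DSV}.

Suppose now that $E$ is stationary and touches $F$. We select a contact point $z$ at
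which every blow-up of the contact set lies in the spine $V$ of the corresponding
tangent cone $\cC$ of $E$. Flat cones are easily excluded, so that $\dim V\le n-2$.
The key remark is that $\dist(\cdot,V)^\alpha$ is a strict subsolution of the
linearized equation on $\partial\cC$ for every $\alpha\in(s,1)$. Since $\alpha<1$, a
small gap must become relatively \emph{larger} at smaller scales. This range of
exponents is empty when $s=1$, in agreement with~\eqref{cross}.

By blowing up along extremal scales, in the spirit of~\cite{Sim,DSV}, we infer that
$\tau(z,r)$ stays bounded away from zero as $r\searrow0$. In the limit we find two
cones at a positive angle from each other, and a rotation gives a contradiction.

\section{Subsolutions and stationary sets}\label{S3}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$ and
$s$. We write $d_F:=\dist(\cdot,F)$. The definition of subsolution makes sense for any
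measurable set, with $\partial E$ its topological boundary, and we use it in this
generality. We will need the following standard stability property.

\begin{lemma}\label{STAB}
Let $F_k$ be a subsolution in $B_{R_k}$, with $R_k\to+\infty$.

Then, the upper limit $F_\infty:=\bigcap_j\overline{\bigcup_{k\ge j}F_k}$ is a
subsolution in $\R^n$.
\end{lemma}

\begin{proof}
Let $D$ be an exterior ball for $F_\infty$ at $x$. By shrinking it, we may assume that
$\overline D\cap F_\infty=\{x\}$. We pass to a subsequence along which
$d_{F_k}(x)\to0$. Let $D_k$ be the largest open ball concentric with $D$ and disjoint
from $F_k$, and let $x_k\in(\partial D_k)\cap\overline{F_k}$. Every limit point of
$x_k$ lies in $\overline D\cap F_\infty$, hence $x_k\to x$. By~\eqref{H},
\[
2\int_{(F_k\cup D_k)^c}K_{x_k}\le H_{D_k}(x_k).
\]
A point outside $F_\infty\cup\overline D$ lies outside $F_k\cup D_k$ for large $k$, so
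Fatou's Lemma gives $H_{F_\infty}(x)\le0$.
\end{proof}

Next we recall what we need from~\cite[Section~6]{MSW}. A cone is called nontrivial
if both it and its complement have positive measure.

\begin{proposition}[\cite{MSW}]\label{MSW}
Let $E$ be stationary in $\Omega$ and $z\in(\partial E)\cap\Omega$.
\begin{itemize}
\item[(a)] There are $\Lambda$, $r_0>0$, depending on $E$ and $z$, such that, for
$x\in\overline E\cap B_{r_0}(z)$ and $r<r_0$,
\[
\Per_s(E,B_r(x))\le\Lambda r^{n-s}\qquad\text{and}\qquad|E\cap B_r(x)|\ge r^n/\Lambda .
\]
\item[(b)] Every sequence $r_k\to0^+$ has a subsequence along which $(E-z)/r_k$
converges in $L^1_{\rm loc}(\R^n)$ to a nontrivial cone $\cC$, stationary in $\R^n$,
and the boundaries converge locally in the Hausdorff sense. We call $\cC$ a tangent
cone at $z$.
\item[(c)] The density $\Theta_E:\Omega\to[0,+\infty)$ given by the monotonicity
formula is upper semicontinuous. In {\rm(b)}, we have $\Theta_\cC(0)=\Theta_E(z)$, and
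$\Theta_\cC(\xi)\ge\limsup_k\Theta_E(z+r_k\xi_k)$ whenever $\xi_k\to\xi$.
\item[(d)] The spine $V:=\{\xi:\Theta_\cC(\xi)\ge\Theta_\cC(0)\}$ is a linear subspace,
and $\cC+V=\cC$.
\end{itemize}
\end{proposition}

These facts come from the monotonicity formula~\cite[Lemma~6.2]{MSW}, the compactness
results~\cite[Theorem~6.7 and Corollary~6.10]{MSW} and the analysis of tangent maps
that follows them. In~(a), the first bound is the monotonicity formula combined with
the trace inequality for the extension. The second follows by compactness, since
boundary points of rescalings of $E$ converge to boundary points of the limit.
Applying~(a) to $E$ and $E^c$, we see that $|(\partial E)\cap\Omega|=0$. Hence we can,
and do, take stationary cones to be closed.

The link between the variational and the viscosity notions is the following result,
which is proved in Appendix~\ref{APP}.

\begin{proposition}\label{VISC}
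A set which is stationary in $\Omega$ is both a subsolution and a supersolution in
$\Omega$.
\end{proposition}

Finally, we recall the flatness theorem of~\cite[Theorem~6.1]{CRS}, in the version for
viscosity solutions given in~\cite{Moy} (see also~\cite[Theorem~4.18]{CFS}). It states
that there is $\sigma_0(n,s)>0$ with the following property: if a normalized set $E$
is a subsolution and a supersolution in $B_2$, with $0\in\partial E$ and
\[
\{y_n<-\sigma_0\}\cap B_2\subseteq E\cap B_2\subseteq\{y_n<\sigma_0\},
\]
then $\partial E$ is a $C^1$ graph near the origin. In view of
Propositions~\ref{MSW} and~\ref{VISC}, it follows that
\begin{equation}\label{flat}
\begin{split}
&\text{if a stationary set has a halfspace as a tangent cone at $z$, then near $z$}\\
&\text{it is, up to a rotation, the subgraph of a continuous function.}
\end{split}
\end{equation}
This is the only regularity statement that we use. It is also contained
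in~\cite[Theorem~1.3]{WW}, where it is obtained by a different method.

\section{A geometric inequality}\label{S4}

The nonlocal mean curvature of a rough set is not under control after a general
diffeomorphism. It is, however, if the differential at the point under consideration
is a similarity.

\begin{lemma}\label{DIFFEO}
Let $X\in C^2_c(\R^n,\R^n)$, with $\|X\|_{C^2}$ small in terms of $n$, and let
$T:=\Id+X$. Assume that $DT(x)=\lambda\cR$, with $\lambda>0$ and $\cR$ a rotation, and set
\[
Q_T(y):=\det DT(y)\,K\big(T(y)-T(x)\big)-\lambda^{-s}K_x(y).
\]

Then,
\begin{equation}\label{QT}
|Q_T(y)|\le C\|X\|_{C^2}\min\{|y-x|,1\}\,K_x(y).
\end{equation}
Moreover, if $E$ has an exterior ball at $x\in\partial E$, then
\begin{equation}\label{HT}
H_{T(E)}(T(x))=\lambda^{-s}H_E(x)+\int_{\R^n}\tchi_E\,Q_T .
\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda^{-s}K_x(y)=\det DT(x)\,K(DT(x)(y-x))$ and
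\[
\frac{|T(y)-T(x)-DT(x)(y-x)|}{|y-x|}+|\det DT(y)-\det DT(x)|
\le C\|X\|_{C^2}\min\{|y-x|,1\}.
\]
This gives~\eqref{QT}. In particular $Q_T$ is integrable, because $s<1$.
Then~\eqref{HT} follows by changing variables in~\eqref{H}. Indeed,
$T^{-1}(B_\sigma(T(x)))$ and $B_{\sigma/\lambda}(x)$ differ by a set of measure
$O(\sigma^{n+1})$, on which the kernel is $O(\sigma^{-n-s})$.
\end{proof}

We apply this at a pair of points which minimize a weighted distance.

\begin{lemma}\label{TOUCH}
Assume that $|E\cap F|=0$ and that $H_E\le\kappa$ and $H_F\le0$ in $\Omega$. Let
$\phi:\R^n\to[0,+\infty)$ be continuous, with $d_F\ge\phi$ on $E$. Let
$x\in\overline E\cap\Omega$ and $x'\in\overline F\cap\Omega$ satisfy
$|x-x'|=\phi(x)>0$. Suppose that $\phi$ is of class $C^2$ near $x$ and
$|\nabla\phi(x)|<1$.

Let $T=\Id+X$ be as in Lemma~\ref{DIFFEO}, with $|X|\le\phi$ and $T(x)=x'$.

Then, $x\in\partial E$ and
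\begin{equation}\label{touch}
2\int_{(T(E)\cup F)^c}K_{x'}\le\lambda^{-s}\kappa+\int_{\R^n}\tchi_E\,Q_T .
\end{equation}
\end{lemma}

\begin{proof}
The ball $B_{\phi(x)}(x)$ is an exterior ball for $F$ at $x'$. Also, the function
$y\mapsto|y-x'|-\phi(y)$ is nonnegative on $E$, is of class $C^2$ near $x$, and
vanishes at $x$ with nonzero gradient. Hence $x\in\partial E$ and $E$ has an exterior
ball at $x$. Therefore $H_E(x)\le\kappa$ and $H_F(x')\le0$.

We claim that $|T(E)\cap F|=0$. Let $y\in E$ with $T(y)\in F$. If $T(y)=y$, this point
lies in the null set $E\cap F$. Otherwise $0<|T(y)-y|\le d_F(y)$, so $F$ has an
exterior ball at $T(y)$, and $T(y)$ is not a density point of $F$. This proves the claim.

As a result, the left-hand side of~\eqref{touch} equals $H_{T(E)}(x')+H_F(x')$, and we
conclude by~\eqref{HT}.
\end{proof}

We now construct maps to which Lemma~\ref{TOUCH} applies, with $\phi=\e\varphi$. Let
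$\varphi$ be smooth and positive near $x$, let $e$ be a unit vector, and let $\e>0$
with $\e|\nabla\varphi(x)|\le1/2$. We set $\lambda:=|e+\e\nabla\varphi(x)|$ and let
$\cR$ be the planar rotation of least angle which sends
$(e+\e\nabla\varphi(x))/\lambda$ to $e$. We define a matrix $P$ by
\begin{equation}\label{P}
\lambda\cR=\Id+\e\big(e\,\nabla\varphi(x)^{\top}+\varphi(x)P\big).
\end{equation}
Then $|P|\le C|\nabla\varphi(x)|/\varphi(x)$. Moreover $P^\top e=0$, because
$\lambda\cR^\top e=e+\e\nabla\varphi(x)$. Thus $|e+P(y-x)|\ge1$, and the unit vector field
\begin{equation}\label{N}
N(y):=\frac{e+P(y-x)}{|e+P(y-x)|}
\end{equation}
satisfies $N(x)=e$, $DN(x)=P$ and $|D^jN|\le C|P|^j$ for $j\in\{1,2\}$. Consequently,
\begin{equation}\label{sim}
\text{if $T=\Id+\e\varphi N$ near $x$, then $T(x)=x+\e\varphi(x)e$ and $DT(x)=\lambda\cR$.}
\end{equation}

\section{A weak Harnack Inequality for sets that do not touch}\label{S5}

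Given $E$ and $F$ with $|E\cap F|=0$, we call $G:=(E\cup F)^c$ their gap, and we set
\begin{equation}\label{tau}
\tau(x,r):=r^s\int_G\frac{dy}{(r^2+|y-x|^2)^{\frac{n+s}2}} .
\end{equation}
This quantity is scale invariant, continuous in $(x,r)$, bounded by $C$, and positive
when $|G|>0$. By comparing the weights, we see that
\begin{equation}\label{comp}
\tau(y,r)\ge c\,(r/R)^s\,\tau(x,R)\qquad\text{whenever }R\ge\max\{r,|x-y|/2\}.
\end{equation}
Similarly, the values of $\tau$ at two fixed pairs $(x,r)$ are comparable, with
constants independent of $G$.

\begin{proposition}\label{HARNACK}
Assume that $|E\cap F|=0$ and that $H_E\le\kappa$ and $H_F\le0$ in $B_{2r}(x_0)$, with
$\kappa\ge0$. Suppose that $\overline E\cap\overline F\cap\overline{B_r(x_0)}=\varnothing$.

Then, for every $y\in\overline E\cap B_{r/2}(x_0)$,
\[
\tau(x_0,r)\le C\left(\frac{d_F(y)}r+\kappa r^s\right).
\]
\end{proposition}

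\begin{proof}
We can suppose that $x_0=0$, $r=1$, and that $F$ and $\overline E\cap B_{1/2}$ are
nonempty. Let $\varphi(y):=(1-|y|^2)_+^2$. Since $d_F$ has a positive lower bound on
$\overline E\cap\overline{B_1}$, the number
\[
\e:=\inf_{\overline E\cap B_1}\frac{d_F}{\varphi}
\]
is positive and is attained at some point $x$. It is enough to show that
$\tau(0,1)\le C(\e+\kappa)$. As $\tau\le C$, we may assume that $\e$ is small.

Let $x'=x+\e\varphi(x)e\in B_2$ be a point of $\overline F$ closest to $x$, and let $P$
and $N$ be as in~\eqref{P} and~\eqref{N}. Let $\ell:=(1-|x|)/2$. We have
$\varphi(x)\ge4\ell^2$ and $|D^j\varphi|\le C\ell^{2-j}$ in $B_\ell(x)$ for
$j\in\{0,1,2\}$, whence $|P|\le C/\ell$. We fix $\eta\in C^\infty_c(B_1,[0,1])$ equal
to $1$ near the origin and define
\[
X(y):=\e\,\eta\Big(\frac{y-x}\ell\Big)\varphi(y)N(y).
\]
Then $|X|\le\e\varphi$ and $\|X\|_{C^2}\le C\e$, no matter how small $\ell$ is.
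By~\eqref{sim}, \eqref{touch} and~\eqref{QT}, the map $T:=\Id+X$ satisfies
\[
\int_{(T(E)\cup F)^c}K_{x'}\le C(\e+\kappa).
\]
Now let $w(y):=(1+|y|^2)^{-\frac{n+s}2}$, so that $K_{x'}\ge cw$. Since both $E\cap F$
and $T(E)\cap F$ are null,
\[
\int_{(T(E)\cup F)^c}w=\int_Gw+\int_E\big(w-(w\circ T)\det DT\big)\ge\tau(0,1)-C\e .
\]
The last two formulas give the desired bound.
\end{proof}

\section{Growth of the gap near a singular cone}\label{S6}

In this section and in the next one,
\begin{equation}\label{cone}
\begin{split}
&\text{$\cC$ is a nontrivial stationary cone, and $V$ is a linear subspace}\\
&\text{with $\cC+V=\cC$ and $m:=n-\dim V\ge2$.}
\end{split}
\end{equation}
We write $y=y^\perp+y^V\in V^\perp\oplus V$ and $\rho(y):=|y^\perp|$, and we denote by
$\Sp$ the unit sphere of $V^\perp$. Since $\Sp$ is connected, it meets $\partial\cC$.

Near $V$, Proposition~\ref{HARNACK} only gives a separation of order $\rho^{1+s}$. We
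now improve the exponent to one that is less than $1$, when the gap is small.

\begin{proposition}\label{GROWTH}
There exists $\theta\in(0,1)$, depending only on $n$, $s$, $\cC$ and $V$, with the
following property.

Let $E_k$ and $F_k$ be subsolutions in $B_{R_k}$, with $R_k\to+\infty$ and
$|E_k\cap F_k|=0$. Let $\tau_k$ be the corresponding function in~\eqref{tau}. Assume that
\begin{itemize}
\item[(1)] $E_k\to\cC$ in $L^1_{\rm loc}(\R^n)$, and $\partial E_k\to\partial\cC$
locally in the Hausdorff sense;
\item[(2)] each compact subset of $\R^n\setminus V$ is disjoint from
$\overline{E_k}\cap\overline{F_k}$ for large $k$;
\item[(3)] $0<\tau_k(0,1)\to0$.
\end{itemize}

Then, $\tau_k(0,\theta)\ge2\tau_k(0,1)$ for large $k$.
\end{proposition}

\begin{proof}
Let $G_k$ be the gap of $E_k$ and $F_k$, and write $\bar\tau_k:=\tau_k(0,1)$.
\medskip

\noindent\emph{Step 1: the perimeter of the cone.}
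Let $B$ be a ball, $\zeta\in C^\infty_c(B,[0,1])$ and $a$ a unit vector. We observe that
\begin{equation}\label{transl}
\text{if $0<h_k\to0$ and $d_{F_k}>h_k$ on $E_k\cap B$, then }\;
\int_\cC\partial_a\zeta\le\liminf_{k\to+\infty}\frac{|G_k\cap B|}{h_k}.
\end{equation}
Indeed, for large $k$, the points of $(E_k+h_ka)\setminus E_k$ in the support of $\zeta$
belong to $G_k$, and so
\[
\int_{E_k}\big(\zeta(y+h_ka)-\zeta(y)\big)\,dy
=\int_{E_k+h_ka}\zeta-\int_{E_k}\zeta\le|G_k\cap B|.
\]
(Translations are used in a related way in~\cite{CSV} to bound the perimeter of stable
sets.)

Suppose that $\overline{B_{2r}(y)}\cap V=\varnothing$. By~(2), (3) and
Proposition~\ref{HARNACK}, we can use~\eqref{transl} with $B:=B_r(y)$ and
$h_k:=c\,r\,\tau_k(y,2r)$. Since $|G_k\cap B|\le Cr^n\tau_k(y,2r)$, the classical
perimeter of $\cC$ in $B_r(y)$ is at most $Cr^{n-1}$.

Hence $\cC$ is the product of $V$ and of the cone over a set of finite perimeter in
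$\Sp$. As ${\mathcal H}^{n-1}(V)=0$, it has locally finite perimeter in $\R^n$. We
denote by $\nu$ its exterior normal and by $\mu$ its perimeter measure. In the
coordinates $y=t\omega+v$, with $t>0$, $\omega\in\Sp$ and $v\in V$,
\begin{equation}\label{mu}
d\mu=t^{m-2}\,dt\,dv\,d\mu_0(\omega),
\end{equation}
where $\mu_0$ is a finite, nonzero measure on $\Sp$. If $\overline{B_{2r}(y)}$ meets
$V$, then $\mu(B_r(y))\le(3r)^{n-1}\mu(B_1)$ by homogeneity. So there is $\Lambda$,
depending only on $n$, $s$ and $\cC$, such that
\begin{equation}\label{area}
\mu(B_r(y))\le\Lambda r^{n-1}\qquad\text{for all $y\in\R^n$ and $r>0$.}
\end{equation}

\noindent\emph{Step 2: the barrier.}
Let $\alpha:=\frac{1+s}2\in(s,1)$. We fix a smooth function $\eta:[0,+\infty)\to[0,1]$
which equals $1$ on $[0,1/2]$ and vanishes on $[1,+\infty)$. For $\delta\in(0,1/4)$, we set
\[
\varphi(y):=\eta(\rho(y))\,\big(\rho(y)^\alpha-\delta-|y^V|^2\big)_+
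\qquad\text{and}\qquad U:=\{\varphi>0\}.
\]
Then $0\le\varphi\le1$, the function $\varphi$ is smooth in $U$, and
$\overline U\subseteq B_2\cap\{\rho\ge\delta^{1/\alpha}\}$. We claim that there is
$\gamma>0$, depending only on $n$, $s$, $\cC$ and $V$, such that, for each $\delta$,
\begin{equation}\label{claim}
d_{F_k}\ge\gamma\,\bar\tau_k\,\varphi\quad\text{on $E_k$, for all large $k$.}
\end{equation}

By Proposition~\ref{HARNACK} and~\eqref{comp}, there is $c_0(n,s)>0$ such that, for each
$r\in(0,1]$ and all large $k$,
\begin{equation}\label{rough}
d_{F_k}\ge c_0\,r^{1+s}\,\bar\tau_k\qquad\text{on }\overline{E_k}\cap B_2\cap\{\rho\ge r\}.
\end{equation}
We take $\gamma:=c_0\rho_0^{1+s}$, where $\rho_0\in(0,1/4]$ will be fixed in Step~5,
independently of $\delta$.

Assume that~\eqref{claim} fails along a subsequence. By~\eqref{rough} with
$r:=\delta^{1/\alpha}$, the infimum $\e_k$ of $d_{F_k}/\varphi$ on $\overline{E_k}\cap U$
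is positive and is attained at some point $x_k$. Also, $\e_k<\gamma\bar\tau_k\to0$ and
\[
d_{F_k}(x_k)=\e_k\varphi(x_k)<\gamma\,\bar\tau_k\,\varphi(x_k).
\]
We compare this with~\eqref{rough}. The choice $r:=\delta^{1/\alpha}$ shows that
$\varphi(x_k)$ is bounded away from zero, and the choice $r:=\rho_0$ shows that
$\rho(x_k)<\rho_0$. Thus, up to a subsequence,
\[
x_k\to x\in U,\qquad\text{with }0<\rho(x)\le\rho_0 .
\]
We will reach a contradiction in Steps 3--5.
\medskip

\noindent\emph{Step 3: the linearized inequality.}
Let $x_k+\e_k\varphi(x_k)e_k$ be a point of $\overline{F_k}$ closest to $x_k$, and let
$\lambda_k$, $\cR_k$, $P_k$ and $N_k$ be given by~\eqref{P} and~\eqref{N}. Up to a
subsequence, $e_k\to e$ and $P_k$ converges, so $N_k$ converges locally smoothly to a
unit vector field $N$. We set $X_0:=\varphi N$. By~\eqref{P},
\begin{equation}\label{DX}
DX_0(x)=\lim_{k\to+\infty}\frac{\lambda_k\cR_k-\Id}{\e_k}=b\Id+A,
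\end{equation}
where $b:=\lim_k(\lambda_k-1)/\e_k=e\cdot\nabla\varphi(x)$ and $A$ is antisymmetric.

We call a vector field $X\in C^\infty_c(U,\R^n)$ \emph{admissible} if $|X|\le\varphi$ and
$X=X_0$ near $x$. Given such a field, we pick a smooth cut-off function $\xi$, with
values in $[0,1]$, equal to $1$ near $x$ and supported in a ball of $U$ in which $X=X_0$.
The fields $X_k:=(1-\xi)X+\xi\varphi N_k$ satisfy $|X_k|\le\varphi$ and converge to $X$
in $C^2$. By~\eqref{sim}, Lemma~\ref{TOUCH} applies at $x_k$, with $\phi:=\e_k\varphi$
and $T_k:=\Id+\e_kX_k$. It gives that $x_k\in\partial E_k$, whence $x\in\partial\cC$,
and that
\[
\int_{\R^n}\tchi_{E_k}(x_k+h)\,\frac{Q_{T_k}(x_k+h)}{\e_k}\,dh\ge0 .
\]
Thanks to~\eqref{QT}, we can pass to the limit by dominated convergence. We obtain
\begin{equation}\label{lin}
I(X):=\int_{\R^n}\tchi_\cC\,\Big[\dv\big((X-\varphi(x)e)K_x\big)+s\,b\,K_x\Big]\ge0
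\qquad\text{for every admissible $X$.}
\end{equation}
Here the integrand is computed pointwise away from $x$, and it is absolutely integrable.

Next we show that
\begin{equation}\label{b0}
b=0 .
\end{equation}
Let $\cC'$ be a tangent cone of $\cC$ at $x$, obtained along $\sigma_j\searrow0$. We fix
an admissible $X$, a unit vector $e'$ and $\zeta\in C^\infty_c(\R^n\setminus\{0\},[0,1])$,
and we set $\zeta_j(y):=\zeta((y-x)/\sigma_j)$. For large $j$, the field
$(1-\zeta_j)X+\zeta_j\varphi e'$ is admissible, and so
\[
I(X)+\int_{\R^n}\tchi_\cC\,\dv\big(\zeta_j(\varphi e'-X)K_x\big)\ge0 .
\]
We multiply by $\sigma_j^{1+s}/\varphi(x)$, rescale and let $j\to+\infty$, to find that
\[
\int_{\R^n}\tchi_{\cC'}\,(e'-e)\cdot\nabla(\zeta K)\ge0 .
\]
The positive multiples of the vectors $e'-e$ are dense in $\{a:a\cdot e\le0\}$. Hence, if
$a\perp e$, the distribution $\partial_a\tchi_{\cC'}$ is both nonpositive and nonnegative
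in $\R^n\setminus\{0\}$, and $\cC'$ is invariant in the direction $a$. Being nontrivial,
$\cC'$ cannot also be invariant in a direction outside $e^\perp$. On the other hand, it
is invariant along $V+\R x^\perp$, because $\cC$ is a cone invariant along $V$. Therefore
$e\perp V+\R x^\perp$. Since $\nabla\varphi(x)\in V+\R x^\perp$, this proves~\eqref{b0}.
\medskip

\noindent\emph{Step 4: an inequality on the boundary of the cone.}
Let $\psi:[0,+\infty)\to[0,1]$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on
$[2,+\infty)$. For small $\sigma>0$, we set
\[
\psi_\sigma(y):=\psi\left(\frac{|y-x|^2}{\sigma^2\rho(y)}\right),
\]
with $\psi_\sigma:=1$ on $V$. In this step, the constants may depend on $x$ and $X_0$.
The function $1-\psi_\sigma$ is smooth and supported in $B_{C\sigma}(x)$, and
$|\nabla\psi_\sigma|\le C/\sigma$. Given $Y\in C^\infty_c(U,\R^n)$ with $|Y|\le1$, the
field $(1-\psi_\sigma)X_0+\psi_\sigma\varphi Y$ is admissible. By~\eqref{lin}, \eqref{b0}
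and the Divergence Theorem,
\begin{equation}\label{split}
0\le\int_{\R^n}\tchi_\cC\,\dv\big((1-\psi_\sigma)(X_0-X_0(x))K_x\big)
+2\int\psi_\sigma\,\big(\varphi(x)e-\varphi Y\big)\cdot\nu\,K_x\,d\mu .
\end{equation}

By~\eqref{DX}, we have $X_0(y)-X_0(x)=A(y-x)+O(|y-x|^2)$, and the gradient of the
remainder is $O(|y-x|)$. The field $A(y-x)K_x(y)$ is divergence free. Moreover,
$\nabla\psi_\sigma(y)$ is the sum of a multiple of $y-x$, which is orthogonal to
$A(y-x)$, and of a vector bounded uniformly in $\sigma$. So the first integrand
in~\eqref{split} is bounded by $C|y-x|K_x(y)$, and its integral is $O(\sigma^{1-s})$.
We now let $Y\to\nu$ in $L^1(U,\mu)$ and use that $e\cdot\nu\le1$. We conclude that
\begin{equation}\label{surf}
\liminf_{\sigma\searrow0}\int\psi_\sigma\,\big(\varphi(x)-\varphi\big)K_x\,d\mu\ge0 .
\end{equation}

\noindent\emph{Step 5: the barrier violates~\eqref{surf}.}
Let $q(v):=\min\{|v|^2,1\}$. Since $x\in U$ and $\rho(x)\le1/4$, for every $y\in\R^n$ we have
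\begin{equation}\label{three}
\varphi(x)-\varphi(y)\le\big(\rho(x)^\alpha-\rho(y)^\alpha\big)
+\big(q(y^V)-q(x^V)\big)+\rho(y)^\alpha\chi_{\{\rho>1/2\}}(y).
\end{equation}
We integrate each of the three terms against $\psi_\sigma K_x\,d\mu$.

This measure is invariant under the reflection $y^V\mapsto2x^V-y^V$. After
symmetrization, the second term is at most $\min\{|y-x|^2,1\}$. The third term is at most
$2|y-x|^\alpha\chi_{\{|y-x|>1/4\}}$. By~\eqref{area}, these two terms contribute at most
$C_1\Lambda$, with $C_1$ depending only on $n$ and $s$.

By a translation along $V$ and a dilation, the contribution of the first term equals
$\rho(x)^{\alpha-1-s}J$, where $J$ is the same integral in the case $x^V=0$ and
$\rho(x)=1$, with $\sigma$ replaced by $\sigma/\sqrt{\rho(x)}$. To compute $J$, we
use~\eqref{mu}. For fixed $\omega$, we change variables in the region $\{t<1\}$ by
\[
(t,v)\longmapsto(1/t,\,v/t),
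\]
a variant of the inversion used for fractional Hardy inequalities, see e.g.~\cite{FS}.
This map divides $|y-x|^2=t^2-2t\,\omega\cdot x+1+|v|^2$ by $t^2$. Hence it leaves
$\psi_\sigma$ unchanged and multiplies $K_x$ by $t^{n+s}$. It also turns
$t^{m-2}\,dt\,dv$ into $t^{-n}\,dt\,dv$. Therefore
\begin{align*}
J&=\int_\Sp\int_V\int_1^{+\infty}\psi_\sigma K_x\,
\Big[(1-t^\alpha)\,t^{m-2}+(1-t^{-\alpha})\,t^s\Big]\,dt\,dv\,d\mu_0\\
&=-\int_\Sp\int_V\int_1^{+\infty}\psi_\sigma K_x\,
(t^\alpha-1)\,\big(t^{m-2}-t^{s-\alpha}\big)\,dt\,dv\,d\mu_0 .
\end{align*}
The last integrand is nonnegative, since $m\ge2$ and $\alpha>s$. We keep only the region
$\{2\le t\le3,\ |v|\le1\}$, where $\psi_\sigma=1$ for small $\sigma$, and we get
$J\le-c_1\mu_0(\Sp)$, with $c_1(n,s)>0$. Thus, \eqref{surf} and~\eqref{three} give
\[
c_1\,\mu_0(\Sp)\,\rho_0^{\alpha-1-s}\le c_1\,\mu_0(\Sp)\,\rho(x)^{\alpha-1-s}\le C_1\Lambda .
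\]
This is false if $\rho_0$ is small in terms of $n$, $s$, $\cC$ and $V$. With this choice
of $\rho_0$, the claim~\eqref{claim} is proved.
\medskip

\noindent\emph{Step 6: conclusion.}
We fix $\omega\in(\partial\cC)\cap\Sp$. Since $\chi_\cC$ is not a.e.\ constant in
$B_{1/2}(\omega)$, there are $\zeta\in C^\infty_c(B_{1/2}(\omega),[0,1])$ and a unit
vector $a$ such that $c_2:=\int_\cC\partial_a\zeta>0$. Given $\theta\in(0,1/3]$, we take
$\delta:=\theta^2/4$ and $B:=B_{\theta/2}(\theta\omega)$. In $B$, we have
\[
\varphi\ge(\theta/2)^\alpha-\theta^2/2\ge\theta^\alpha/3 .
\]
By~\eqref{claim}, we can apply~\eqref{transl} to $\zeta(\cdot/\theta)$ with
$h_k:=\gamma\bar\tau_k\theta^\alpha/4$. As $\tau_k(0,\theta)\ge c\,\theta^{-n}|G_k\cap B|$,
we obtain
\[
\liminf_{k\to+\infty}\frac{\tau_k(0,\theta)}{\bar\tau_k}
\ge c\,\theta^{-n}\cdot\gamma\theta^\alpha\cdot c_2\theta^{n-1}
=c\,c_2\,\gamma\,\theta^{\alpha-1}.
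\]
Since $\alpha<1$, the right-hand side is larger than $2$ for small $\theta$.
\end{proof}

\section{A rigidity result for cones}\label{S7}

Proposition~\ref{GROWTH} will rule out contact points at which the gap is small along a
sequence of scales. We now deal with the opposite case, in which it has a definite size
at all scales.

\begin{proposition}\label{RIGID}
Let $\cC$ and $V$ be as in~\eqref{cone}. Let $F$ be a nonempty closed subsolution in
$\R^n$ with $\cC\cap F\subseteq V$, and let $\tau$ be the function in~\eqref{tau} for the
pair $\cC$, $F$.

Then, $\inf_{r>0}\tau(0,r)=0$.
\end{proposition}

\begin{proof}
Suppose that this infimum is positive. We first show that
\begin{equation}\label{unif}
\inf\big\{\tau(v,r):\ v\in V,\ r>0\big\}>0 .
\end{equation}
If not, we take $v_k\in V$ and $\bar r_k>0$ with $\tau(v_k,\bar r_k)\to0$.
By~\eqref{comp}, $\tau(v,r)$ is bounded away from zero in the range $r\ge|v|$. So, for
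large $k$, the function $\tau(v_k,\cdot)$ attains its minimum over $[\bar r_k,+\infty)$ at
some $r_k$, and $0<\tau(v_k,r_k)\to0$. Let $\theta$ be as in Proposition~\ref{GROWTH}.
By~\eqref{comp}, also $\tau(v_k,r_k/\theta)\to0$. Hence that proposition applies to
$E_k:=\cC$ and $F_k:=\theta(F-v_k)/r_k$, and it gives
\[
\tau(v_k,r_k)\ge2\tau(v_k,r_k/\theta)\ge2\tau(v_k,r_k).
\]
This contradiction proves~\eqref{unif}.

For $y\in\cC\setminus V$, Proposition~\ref{HARNACK}, \eqref{comp} and~\eqref{unif} now give
\begin{equation}\label{linear}
d_F(y)\ge c\,\rho(y)\,\tau\big(y,\rho(y)/2\big)
\ge c\,\rho(y)\,\tau\big(y^V,\rho(y)\big)\ge c_\star\,\rho(y),
\end{equation}
for some $c_\star>0$. Let $F^\star$ be the closure of the union of the sets $\lambda F+v$,
with $\lambda>0$ and $v\in V$. It is a cone, invariant along $V$. It is also the upper
limit of a suitable sequence of these sets, hence a subsolution by Lemma~\ref{STAB}. Every
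$\lambda F+v$ satisfies~\eqref{linear}, and so $\cC\cap F^\star\subseteq V$. Moreover
$F^\star\ne V$, since $H_V=+\infty$.

Thus $\Gamma_1:=\cC\cap\Sp$ and $\Gamma_2:=F^\star\cap\Sp$ are nonempty, compact and
disjoint. Let $\vartheta>0$ be their geodesic distance, attained at $\omega_1\in\Gamma_1$
and $\omega_2\in\Gamma_2$. We have $\vartheta<\pi$, because $\Gamma_1$ is not a single
point. For $\omega\in\Sp$, the open set
\[
W_\omega:=\{y:\ y^\perp\cdot\omega>\rho(y)\cos\vartheta\}
\]
has smooth boundary outside $V$. It is disjoint from $F^\star$ if $\omega\in\Gamma_1$, and
from $\cC$ if $\omega\in\Gamma_2$. In particular, $\cC$ has an exterior ball at $\omega_1$
and $F^\star$ has one at $\omega_2$.

Let $\cR$ be the rotation of angle $\vartheta$, in the plane spanned by $\omega_1$ and
$\omega_2$, which sends $\omega_1$ to $\omega_2$. It moves each point of $\Sp$ by an angle
at most $\vartheta$. Hence every point of $(\cR\cC\cap F^\star)\setminus V$ lies on
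$\partial W_\omega$ for some $\omega\in\Gamma_1$, and is not a density point of $F^\star$.
So $|\cR\cC\cap F^\star|=0$, and
\[
2\int_{(\cR\cC\cup F^\star)^c}K_{\omega_2}
=H_{\cR\cC}(\omega_2)+H_{F^\star}(\omega_2)
=H_\cC(\omega_1)+H_{F^\star}(\omega_2)\le0 .
\]
Consequently, $\cR\Gamma_1\cup\Gamma_2$ has full measure in $\Sp$. But $\Sp$ is connected,
so the open set $\Sp\setminus(\Gamma_1\cup\Gamma_2)$ is nonempty, and the measures of
$\Gamma_1$ and $\Gamma_2$ add up to less than that of $\Sp$. This is a contradiction.
\end{proof}

\section{Completion of the proofs of Theorems~\ref{MAIN} and~\ref{QUANT}}\label{S8}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
In cases (i) and (ii) we set $E:=E_1$ and $F:=E_2^c$, while in case (iii) we set
$E:=E_2^c$ and $F:=E_1$. Then $|E\cap F|=0$, the set $E$ is stationary in $\Omega$, and both
sets are subsolutions in $\Omega$, by Proposition~\ref{VISC}. The contact set
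\[
Z:=\overline E\cap\overline F\cap\Omega=(\partial E_1)\cap(\partial E_2)\cap\Omega
\]
is nonempty. We assume, for a contradiction, that the gap has positive measure, so that
$\tau>0$.
\medskip

\noindent\emph{Step 1: no tangent cone of $E$ at a point of $Z$ is a halfspace.}
Otherwise, by~\eqref{flat} and after a similarity, we can suppose that $0\in Z$, that
$B_4\subseteq\Omega$, and that $E$ coincides in $B_4$ with $\{y_n<u(y')\}$, for a
continuous function $u$. Let $\eta\in C^\infty_c(B_4,[0,1])$ with $\eta=1$ in $B_3$. For
small $t>0$, let $E^t$ be the image of $E$ under $\Id-t\eta e_n$.

Then $E^t\subseteq E$. The set $\overline{E^t}\cap\overline{B_1}$ lies in the interior of
$E$, so it does not meet $\overline F$. Also, $H_{E^t}\le Ct$ in $B_2$, by
Lemma~\ref{DIFFEO}. We apply Proposition~\ref{HARNACK} to $E^t$ and $F$ at the point
$-te_n$, whose distance from $F$ is at most $t$. The gap of this pair contains that of $E$
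and $F$, hence $\tau(0,1)\le Ct$. This is false for small $t$.
\medskip

\noindent\emph{Step 2: the choice of the contact point.}
The set $Z$ is locally compact and $\Theta_E$ is upper semicontinuous. By Baire's Theorem,
the restriction of $\Theta_E$ to $Z$ is continuous at some point, which we take to be the
origin.

Let $r_k\to0^+$ be any sequence along which $E/r_k$ converges to a tangent cone $\cC$, and
let $V$ be the spine of $\cC$. By Step~1, we have $\dim V\le n-2$, so~\eqref{cone} holds. If
$\xi_k\in Z/r_k$ and $\xi_k\to\xi$ along a subsequence, Proposition~\ref{MSW}(c) gives
\[
\Theta_\cC(\xi)\ge\lim_{k\to+\infty}\Theta_E(r_k\xi_k)=\Theta_E(0)=\Theta_\cC(0),
\]
that is, $\xi\in V$. Therefore,
\begin{equation}\label{hyp}
\text{the sets $E/r_k$ and $F/r_k$ satisfy assumptions (1) and (2) of Proposition~\ref{GROWTH}.}
\end{equation}

\noindent\emph{Step 3: the gap has a definite size at all small scales.}
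We claim that
\[
\tau_0:=\inf_{r\in(0,1]}\tau(0,r)>0 .
\]
If not, we let $r_k$ be a minimum point of $\tau(0,\cdot)$ on $[1/k,1]$. Then
$\tau(0,r_k)\to0$ and $r_k\to0$. Up to a subsequence, $E/r_k$ converges to a tangent cone
$\cC$. Let $\theta$ be given by Proposition~\ref{GROWTH} for $\cC$ and its spine. The radii
$r_k/\theta$ produce the same tangent cone, and $\tau(0,r_k/\theta)\to0$ by~\eqref{comp}.
By~\eqref{hyp}, used for these radii, and Proposition~\ref{GROWTH}, for large $k$ we have
\[
\tau(0,r_k)\ge2\tau(0,r_k/\theta)\ge2\tau(0,r_k),
\]
which is impossible.
\medskip

\noindent\emph{Step 4: conclusion.}
Let $r_k$, $\cC$ and $V$ be as in Step~2, and let $F_\infty$ be the upper limit of the sets
$F/r_k$. It is closed, it contains the origin, and it is a subsolution in $\R^n$ by
Lemma~\ref{STAB}.

Any $y\in\cC\setminus V$ is a limit of points of $E/r_k$. By~\eqref{hyp}, for large $k$ we can
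apply Proposition~\ref{HARNACK} to $E/r_k$ and $F/r_k$, with center $y$ and radius
$\rho(y)/2$. Recalling~\eqref{comp} and Step~3, we find that
\[
d_{F_\infty}(y)\ge c\,\rho(y)\liminf_{k\to+\infty}\tau\big(r_ky,\,r_k\rho(y)/2\big)
\ge c\,\tau_0\,\frac{\rho(y)^{1+s}}{|y|^s}.
\]
In particular, $\cC\cap F_\infty\subseteq V$. Moreover, if $\omega\in(\partial\cC)\cap\Sp$,
the gap of $\cC$ and $F_\infty$ contains all the dilations of the set
$B_{c\tau_0}(\omega)\setminus\cC$, which has positive measure. So, for this pair,
$\tau(0,r)$ is bounded away from zero uniformly in $r>0$. This contradicts
Proposition~\ref{RIGID}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QUANT}]
We can assume that $|E_2\setminus E_1|>0$. By Proposition~\ref{VISC} and
Theorem~\ref{MAIN}, the sets $E:=E_1$ and $F:=E_2^c$ are subsolutions in $B_1$ whose
closures do not meet in $B_1$. If $x\in(\partial E_1)\cap B_{1/2}$,
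Proposition~\ref{HARNACK} and~\eqref{comp} give
\[
\dist(x,\partial E_2)\ge d_F(x)\ge c\,\tau(x,1/4)\ge c\,\tau(0,1),
\]
and~\eqref{quant} follows.
\end{proof}

\appendix

\section{Stationary sets are viscosity solutions}\label{APP}

To prove Proposition~\ref{VISC} we follow the scheme of the classical argument
in~\cite{SW}: we stretch a thin cap of the set near the touching point, and we show that the
perimeter increases. In the nonlocal case, the sign of the main term is not evident. We
obtain it from the reflection positivity of the kernel, for which we refer
to~\cite{FL}.

In this appendix, we write $x=(x',x_n)$ and, for $\sigma>0$,
\[
K^\sigma(x):=K(x',|x_n|+\sigma).
\]
This kernel is even and Lipschitz, and belongs to $W^{1,1}(\R^n)$. It satisfies
$K^\sigma\le K$ and $|x|\,|\nabla K^\sigma|\le CK$. As $\sigma\searrow0$, it converges a.e.\
to $K$, together with its gradient.

\begin{lemma}\label{FLUX}
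Let $\e>0$ and let $W$ be a measurable set such that $W\cap\{x_n>-\e\}$ is bounded. Let
$\beta:\R\to\R$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-\e]$.

Then, the function $h:=K^\sigma*\tchi_W$ satisfies
\[
\int_W\partial_n\big(\beta(x_n)h(x)\big)\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $W$ is a Borel set. By Fubini's Theorem, the integral equals
$\int_{-\e}^{+\infty}\beta'(t)\Phi(t)\,dt$, where
\[
\Phi(t):=\int_{\R^{n-1}}\chi_W(x',t)\,h(x',t)\,dx'+\int_{W\cap\{x_n>t\}}\partial_nh .
\]
We fix $t>-\e$ and show that $\Phi(t)\ge0$. For $x$, $y\in\R^n_+:=\{x_n>0\}$, we define
\begin{gather*}
u_\pm(x):=\chi_W(x',t\pm x_n),\qquad u_0(x):=\chi_W(x',t),\\
L(x,y):=-(\partial_nK)(x'-y',x_n+y_n+\sigma).
\end{gather*}
The kernel $L$ is positive and symmetric. We write
$\langle f,g\rangle:=\iint_{\R^n_+\times\R^n_+}L(x,y)f(x)g(y)\,dx\,dy$. Since
\[
\int_0^{+\infty}L(x,y)\,dx_n=K^\sigma(x'-y',y_n),
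\]
we have $\langle u_++u_0,1\rangle<+\infty$, and the first term in $\Phi(t)$ equals
$2\langle u_0,1-u_+-u_-\rangle$. Also, $\partial_nh=-2(\partial_nK^\sigma)*\chi_W$. As
$\partial_nK^\sigma$ is odd, the interaction of $W\cap\{x_n>t\}$ with itself cancels, and the
second term equals $2\langle u_+,u_-\rangle$. We set $p:=u_+-u_0$ and $q:=u_--u_0$ and
symmetrize, to get
\[
\Phi(t)=\iint_{\R^n_+\times\R^n_+}L(x,y)\,
\Big[p(x)q(y)+p(y)q(x)+\big(u_0(x)-u_0(y)\big)^2\Big]\,dx\,dy .
\]

We claim that the square bracket is at least $f(x)f(y)$, where $f:=(1-2u_0)\,pq$. Indeed,
$p$ and $q$ take values in $\{0,1\}$ where $u_0=0$, and in $\{0,-1\}$ where $u_0=1$. Let
$i:=|p(x)q(y)|$ and $j:=|p(y)q(x)|$, which belong to $\{0,1\}$. If $u_0(x)=u_0(y)$, the claim
reads $i+j\ge ij$. If $u_0(x)\ne u_0(y)$, it reads $1-i-j\ge-ij$. Both inequalities hold.
Thus $\Phi(t)\ge\langle f,f\rangle$, and this integral converges absolutely, because
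$|f|\le u_++u_0$.

It remains to check that $\langle f,f\rangle\ge0$. Let $\mathcal{G}_m$ be the decaying
fundamental solution of $-\Delta+m^2$ in $\R^n$. By scaling,
$K=c\int_0^{+\infty}m^{1+s}\mathcal{G}_m\,dm$. The Fourier transform of $\mathcal{G}_m$ in $x'$
is a positive multiple of $e^{-|x_n|\sqrt{m^2+|\xi|^2}}/\sqrt{m^2+|\xi|^2}$. Therefore
\[
L(x,y)=c\int_0^{+\infty}\int_{\R^{n-1}}m^{1+s}\,e^{\mathrm{i}\,\xi\cdot(x'-y')}\,
e^{-(x_n+y_n+\sigma)\sqrt{m^2+|\xi|^2}}\,d\xi\,dm .
\]
It follows that $\langle f\chi_{B_R},f\chi_{B_R}\rangle$ is an integral of squared moduli,
hence nonnegative. We conclude by letting $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{VISC}]
The complement of a stationary set is stationary, so it suffices to show that a stationary
set $E$ is a subsolution. Suppose that $E$ has an exterior ball $D$ at
$0\in(\partial E)\cap\Omega$, and that $H_E(0)\in(0,+\infty]$. After shrinking $D$ and
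applying a similarity, we can assume that $D=B_{1/2}(e_n/2)$ and
$\overline D\cap\overline E=\{0\}$. In this proof, the constants may depend on $E$.

We flatten $D$ by the M\"obius map
\[
\Psi(x):=\frac{x+|x|^2e_n}{|x+e_n|^2}.
\]
It sends $\R^n_+$ onto $D$, with $\Psi(0)=0$, $D\Psi(0)=\Id$ and
$\Psi(\infty)=e_n\notin\overline E$. Hence $U:=\Psi^{-1}(E)$ is bounded, and
$\overline U\cap\{x_n\ge0\}=\{0\}$. In particular, the caps $U_\e:=U\cap\{x_n>-\e\}$ shrink to
the origin as $\e\searrow0$. We have
\[
|\Psi(x)-\Psi(y)|=\frac{|x-y|}{|x+e_n|\,|y+e_n|}\qquad\text{and}\qquad
|\det D\Psi(x)|=|x+e_n|^{-2n}.
\]
So, in the new variables, the kernel of the $s$-perimeter becomes $w(x)w(y)K(x-y)$, where
$w(x):=|x+e_n|^{s-n}$ is locally integrable, and smooth near the origin. Similarly,
\begin{equation}\label{HE0}
H_E(0)=\lim_{r\searrow0}\int_{\R^n\setminus B_r}\tchi_U\,wK
=\int_{\R^n}\tchi_U\,(w-1)K+2\int_{\{y_n<0\}\setminus U}K .
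\end{equation}

Let $Y$ be a smooth vector field supported near the origin. The stationarity of $E$ gives
\[
\int_U\int_{U^c}\dv_{(x,y)}\Big(w(x)w(y)K(x-y)\,\big(Y(x),Y(y)\big)\Big)\,dy\,dx=0 .
\]
The integrand vanishes unless $x$ or $y$ lies in the support of $Y$, and it is bounded by a
multiple of $w(x)w(y)K(x-y)$. The same is true, uniformly in $\sigma$, if $K$ is replaced by
$K^\sigma$. We make this replacement, write $Y=X/w^2$, and use that the divergence of a
compactly supported field has opposite integrals on $U$ and $U^c$. By dominated convergence,
\begin{equation}\label{stat}
\lim_{\sigma\searrow0}\int_U\dv(h_\sigma X)=0,\qquad\text{where }\;
h_\sigma(x):=\int_{\R^n}\tchi_U(y)\,\frac{w(y)}{w(x)}\,K^\sigma(x-y)\,dy .
\end{equation}

For $\delta>0$, we set $W:=U\cup\{y_n<-\delta\}$ and write $h_\sigma=K^\sigma*\tchi_W+g_\sigma$, with
\[
g_\sigma(x):=\int_{\R^n}\tchi_U(y)\left(\frac{w(y)}{w(x)}-1\right)K^\sigma(x-y)\,dy
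+2\int_{W\setminus U}K^\sigma(x-y)\,dy .
\]
As $\sigma\searrow0$, the functions $g_\sigma$ converge uniformly near the origin to a
continuous function $g$. By~\eqref{HE0} and monotone convergence, we can fix $\delta$ so that
$g(0)>0$. Furthermore, for $x$ near the origin and uniformly in $\sigma$,
\begin{equation}\label{grad}
|\nabla g_\sigma(x)|\le C+C\int_{U^c}K(x-y)\,dy .
\end{equation}
To see this, note that the integral over $W\setminus U$ has bounded gradient near the origin.
So does the first integral, once a small neighborhood of $y=x$ is removed by a smooth cut-off
function of $y-x$. In the remaining part, we write $\tchi_U=2\chi_{U^c}-1$. In the term with
$\chi_{U^c}$, the $x$-gradient of the integrand is at most $CK(x-y)$. In the term with the
constant $1$, we substitute $y=x+z$ before differentiating, and we use that
$|\nabla_x(w(x+z)/w(x))|\le C|z|$. This proves~\eqref{grad}.

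Now let $\e\in(0,\delta)$ be small. We take $\beta$ as in Lemma~\ref{FLUX}, with $\beta'\ge1$
on $[-\e/2,0]$ and $\beta(0)\le\e$. Since $U_\e$ shrinks to the origin, in~\eqref{stat} we can
choose $X$ equal to $\beta(x_n)e_n$ near $\overline U$. The sets $U$ and $W$ coincide in
$\{x_n>-\e\}$, and so Lemma~\ref{FLUX} gives
\[
\limsup_{\sigma\searrow0}\int_{U_\e}\big(\beta'g_\sigma+\beta\,\partial_ng_\sigma\big)\le0 .
\]
As $g\ge g(0)/2$ on $U_\e$, we deduce from~\eqref{grad} that
\begin{equation}\label{cap}
|U_{\e/2}|\le C\e\left(|U_\e|+\int_{U_\e}\int_{U^c}K(x-y)\,dy\,dx\right).
\end{equation}

Since $\Psi$ is a diffeomorphism near the origin, the bounds in Proposition~\ref{MSW}(a) hold
there for $U$ as well. Let $x_1,\dots,x_M$ be a maximal $\e$-separated subset of $U_\e$. The
sets $U\cap B_{\e/2}(x_i)$ are disjoint, are contained in $U_{2\e}$, and have measure at least
$c\,\e^n$. Hence $M\le C\e^{-n}|U_{2\e}|$. The balls $B_\e(x_i)$ cover $U_\e$, and each of them
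contributes at most $C\e^{n-s}$ to the double integral in~\eqref{cap}. Therefore, for all
small $\e$,
\[
|U_{\e/2}|\le C\e^{1-s}\,|U_{2\e}| .
\]
By iteration, $|U_\e|$ tends to zero faster than any power of $\e$. This contradicts the bound
$|U_\e|\ge|U\cap B_\e|\ge c\,\e^n$.
\end{proof}

\end{document}
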